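\documentclass[letterpaper,12pt,notitlepage]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Marginals and False Correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A causal model can reproduce the distribution of every variable and still report a false relation between two of them. How large can the false correlation be? Eliaz, Spiegler, and Weiss (2021) answered this question for Gaussian data. I remove the Gaussian assumption. Let the cause and the outcome have any joint distribution with a common marginal of finite variance, and let $\rho_n$ be the largest correlation reported by a perfect graph with $n$ variables. I show that $n(1-\rho_n)$ converges to one half of the least action of a generalized incompressible flow, in the sense of Brenier, that carries the cause to the outcome. Among independent pairs, only Gaussian ones reach the Gaussian benchmark. For uniform binary variables and arbitrary graphs, a case those authors left open, I find the exact exponential rate at which the false correlation approaches one.
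\end{abstract}

\newpage

\section{Introduction}

Many claims about cause and effect are assembled from pieces. A treatment is linked to a biomarker, and the biomarker to survival \citep{prentice}. A training program is linked to early employment, and early employment to later employment \citep{athey}. A trade policy is linked to imports, and imports to jobs \citep{es}. Each piece may be estimated without error, and the assembled model may match the distribution of every variable. The relation that it reports between the first and last variables may still be false. How false can it be, and how does the answer depend on the size of the model?

\citet{esw} posed this problem and solved it for generic Gaussian data. If the true correlation is $r=\cos\theta$, the largest correlation that an $n$-variable model can report without distorting any marginal is
\begin{equation}\label{eq:esw}
\Bigl(\cos\frac{\theta}{n-1}\Bigr)^{n-1}=1-\frac{\theta^2}{2n}+O(n^{-2}).
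\end{equation}
Their solution relies on the linearity of Gaussian conditional expectations. Outside that family they solve one case, a chain of uniform binary variables, and their online appendix states that the analysis of binary variables is incomplete. I am not aware of published work that goes further.

The problem shares its fixed-marginals restriction with \textit{belief design} in \citet{espitia}. He studies an organization that chooses how an employee couples states with signals while both marginals stay fixed. He describes this choice by elementary transformations of probability mass, decomposes the resulting quadratic loss, and finds that the optimum spreads a fixed distortion evenly. A model that preserves marginals is also a choice of coupling, though it must be built one link at a time out of true conditional distributions. I ask how the distortion should be spread across links.

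The paper makes three contributions. The first and main one is a counterpart of \eqref{eq:esw} for every distribution with a common marginal and finite variance. Consider the perfect graphs, which preserve marginals whatever the data. The largest correlation $\rho_n$ that they can report satisfies
\[
\lim_{n\to\infty}n(1-\rho_n)=\tfrac12\A(f),
\]
where $f$ is the true joint distribution of cause and outcome and $\A(f)\in[0,\infty]$ is a \textit{least action}. To define it, move each member of the population continuously from its value of the cause to its value of the outcome, without ever changing the cross-sectional distribution. Then $\A(f)$ is the smallest mean squared speed with which this can be done. It is the one-dimensional form of the problem that \citet{brenier} introduced to describe incompressible fluids. The result requires no density, smoothness, or tail condition beyond finite variance.

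Second, I determine when the Gaussian constant $\theta^2$ is the right one. It is always a lower bound on the action. For independent variables it is attained only by Gaussians. Two distributions with the same marginals and the same correlation can have actions whose ratio is close to $\pi^2/4$, so $r$ alone does not measure how vulnerable the data are.

Third, I consider uniform binary variables and allow every graph that passes the marginal test at the given distribution. The gap between the largest reported correlation and one is then $e^{-\Lambda n+O(\sqrt n)}$, with $\Lambda$ given in closed form. For uncorrelated variables, $\Lambda\approx0.925$.

I also return to the setting of \citet{espitia}. Under a mild condition on the marginal, every belief that is feasible in belief design can be approximated by a chain of correctly estimated links.

\textbf{Related literature.}
The representation of misspecified beliefs by directed acyclic graphs follows \citet{spiegler16}; see \citet{ambuehl} for a survey. \citet{spiegler17} shows that perfect graphs preserve marginals. The reduction of a perfect graph to a chain of vector-valued variables is from \citet{es} and \citet{esw}, and I include a short proof. \citet{ss} study a persuader whose model is judged by its fit rather than by its marginals. Elementary transformations and the concordance order go back to \citet{tchen} and \citet{et}. From \citet{espitia} I take the formulation of beliefs as couplings with fixed marginals; none of his propositions is used in the proofs.

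Generalized flows, the compactness argument for their existence, and the rotating examples are due to \citet{brenier}; see also \citet{af} and, for one dimension, \citet{bfs}. The new point is that their action governs a problem of statistical misspecification. Two devices in the proof have relatives elsewhere. Regularizing by a resolvent is familiar from \citet{kv}, and the closing telescoping argument resembles proofs of the quantum union bound \citep{gao,ov}.

\section{Model}\label{sec:model}

\qquad\textbf{Preliminaries.}
Fix a probability distribution $\mu$ on $\R$ with mean zero and variance one. Write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(\mu)$, and $\iota(s):=s$. Let $\G$ be the set of distributions on $\R^2$ whose two marginals equal $\mu$. Logarithms are natural.

\textbf{Variables.}
An analyst (\textit{she}) works with $n\geq3$ real random variables whose true distribution is $p$. The first, $x_1$, is the \textit{cause} and the last, $x_n$, is the \textit{outcome}. Their true joint distribution is $f\in\G$. The others are \textit{mediators}. The analyst selects them from an unlimited pool, so she can choose any $p$ consistent with $f$.

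\textbf{Graphs.}
A graph $G$ assigns to each node $i$ a set of parents $R(i)\subseteq\{1,\ldots,i-1\}$. Fitting $G$ to $p$ produces the distribution
\[
p_G(dx):=\prod_{i=1}^np(dx_i\mid x_{R(i)}).
\]
The graph is a \textit{chain} if $R(i)=\{i-1\}$ for all $i>1$. It is \textit{perfect} if $j,k\in R(i)$ and $j<k$ imply $j\in R(k)$. Chains are perfect.

\textbf{Belief design.}
The audience rejects a model under which the marginal of some variable is wrong. In particular, its belief about $(x_1,x_n)$ must belong to $\G$. The analyst wants to maximize the reported correlation $\E_{p_G}[x_1x_n]$.

A perfect graph passes the test for every $p$, and $p_G$ does not depend on how conditional distributions are defined on null sets (Lemma~\ref{lem:chain}). For a nonempty set $\F\subseteq\G$ of possible truths, define
\[
\rho_n(\F):=\sup\bigl\{\E_{p_G}[x_1x_n]:\ G\text{ is perfect and the law of }(x_1,x_n)\text{ under }p\text{ is in }\F\bigr\}.
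\]
Two choices are of particular interest. If $\F=\{f\}$, the truth is given. If $\F$ consists of all elements of $\G$ with correlation $r$, we obtain the worst-case problem of \citet{esw} for the marginal $\mu$. Both sets are weakly closed.\footnote{For the second set, note that $|x_1x_n|\leq(x_1^2+x_n^2)/2$ is uniformly integrable over $\G$.}

\textbf{Timing.}
\begin{enumerate}
\item The analyst chooses $p$ and $G$.
\item The conditional distributions required by $G$ are estimated without error.
\item The audience checks the marginals of $p_G$ and, if they are correct, adopts $p_G$.
\end{enumerate}

\section{Applications and Definitions}\label{sec:defs}

\textbf{Applications.}
A firm wants to argue that dosage predicts long-run health. It has no study that records both, but it has many studies that record pairs of intermediate measurements. It may choose which studies to join together. Then $\rho_n$ is the strongest association that it can claim without misreporting any of them.

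Alternatively, an organization wants an employee to put great faith in a signal. It cannot alter the frequencies that he observes, but it can teach him an account of how the signal is connected to the state. Then $\rho_n$ measures how much overprecision an account with $n$ variables can sustain.

A common marginal is assumed in both the Gaussian and the binary environments of \citet{esw}. For variables with continuous distributions it can be arranged by passing to standardized ranks, in which case $\rho_n$ is a rank correlation.

\textbf{Defining the action.}
Think of the mediators as successive positions of a unit that travels from $x_1$ to $x_n$. The continuous version of such a journey is the following.

\begin{definition}[Flow]
A \textbf{flow} for $f\in\G$ is a random absolutely continuous path $\omega:[0,1]\to\R$ such that $(\omega_0,\omega_1)$ has law $f$ and $\omega_t$ has law $\mu$ for every $t$. Its \textbf{action} is $\E\int_0^1\dot\omega_t^2\,dt$. Let $\A(f)$ be the infimum of the action over all flows for $f$, with $\inf\emptyset=\infty$.
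\end{definition}

Paths may cross, but units may never bunch together or spread out. In other words, the fixed-marginals restriction of belief design holds at every instant. As a problem about the law of the path, this is a linear program that makes no reference to graphs or conditional expectations.

\section{Analysis}\label{sec:analysis}

I start with binary variables, where all graphs can be compared by a direct argument. I then turn to arbitrary distributions. All proofs are in Appendix~\ref{sec:proofs}.

\subsection{Binary variables}

Suppose that every variable is uniform on $\{-1,1\}$. For $r\in(-1,1)$, let $\rho_n^{\mathrm{bin}}(r)$ be the supremum of $\E_{p_G}[x_1x_n]$ over \textit{all} graphs $G$ and all full-support distributions $p$ such that $\E_p[x_1x_n]=r$ and every marginal of $p$ and of $p_G$ is uniform. No genericity is imposed. For chains, \citet{esw} find that the reported correlation is at most $(1-\frac{1-r}{n-1})^{n-1}$, which tends to $e^{r-1}<1$.

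Let $\delta:=(1-r)/2$ be the true probability that cause and outcome differ. Let $\delta^*\approx0.232$ be the unique solution in $(0,1)$ of $\delta^*-1-\log\delta^*=\log2$, and define
\[
\Lambda(\delta):=\begin{cases}\log(1/\delta)&\text{if }\delta\leq\delta^*,\\ \log(1/\delta^*)-1+\delta^*/\delta&\text{if }\delta>\delta^*.\end{cases}
\]

\begin{proposition}\label{prop:binary}
For each $r\in(-1,1)$ there is a constant $C$ such that, for all $n\geq3$,
\[
2e^{-n\Lambda(\delta)}\leq1-\rho_n^{\mathrm{bin}}(r)\leq e^{-n\Lambda(\delta)+C\sqrt n}.
\]
\end{proposition}

The analyst wants the model to regard every actual disagreement between cause and outcome as a string of coincidences. Each variable can contribute an average surprise of at most $\Lambda(\delta)$ to these cases. When disagreement is rare, the best a variable can do is to indicate it. When disagreement is common, it is better to set some of the cases aside and let the variable be a fair coin on them. The two treatments produce different amounts of surprise, and the model's error is dominated by the least surprising case. The analyst therefore rotates the treatments so that all cases are equally surprising, much as the optimal employee in \citet{espitia} is equally biased after all signals.

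\subsection{General case}

With continuous variables, an imperfect graph can condition on events that have probability zero, so the data need not determine $p_G$. I therefore consider perfect graphs from now on. These are also the graphs to which the generic Gaussian problem reduces.

Under $p_G$, a perfect graph passes information along a Markov chain $S_0=x_1,S_1,\ldots,S_n=x_n$ of subvectors of $x$, and each consecutive pair has its true distribution. Let $u_i:=\E_{p_G}[x_1\mid S_i]$ be the model's estimate of the cause at stage $i$. The shortfall from perfect correlation decomposes as
\begin{equation}\label{eq:decomp}
2\bigl(1-\E_{p_G}[x_1x_n]\bigr)=\sum_{i=1}^n\E_p\bigl[(u_i-u_{i-1})^2\bigr]+\E_p\bigl[(x_n-u_n)^2\bigr].
\end{equation}
The sum is the uncertainty about the cause that the model accumulates. The last term is the remaining mismatch with the outcome.

The right side is evaluated under the \textit{true} distribution, where the estimates must travel from $x_1$ to $x_n$. Since the loss is quadratic, the analyst wants to divide this journey into many small steps. Moreover, a small loss forces the distribution of each $u_i$ to be close to $\mu$. A nearly optimal model thus resembles a flow. The main result shows that these two restrictions are the only ones that matter in the limit.

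\begin{proposition}\label{prop:main}
For every $\mu$ and every nonempty weakly closed $\F\subseteq\G$,
\[
\lim_{n\to\infty}n\bigl(1-\rho_n(\F)\bigr)=\frac12\min_{f\in\F}\A(f)\in[0,\infty].
\]
When the limit is finite, it is achieved by a sequence of chains in which every variable has marginal $\mu$.
\end{proposition}

The harder direction is to build a model from a flow. The natural mediators are the positions $\omega_t$ on a grid of dates. The difficulty is that a position might reveal the direction in which a unit is moving. The model would then learn that motion is persistent, and would recover part of the true relation between cause and outcome. It is not enough for this leakage to be small relative to each step, because it can accumulate over many links.

The remedy is to blur the mediators. For a link $(X,Y)$ with both marginals equal to $\mu$, the elementary transformations that separate it from perfect concordance are
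\[
t(s,s'):=\Pr[X\leq\min\{s,s'\}]-\Pr[X\leq s,\,Y\leq s']\geq0.
\]
Their totals along rows and along columns are the functions $K^1$ and $K^0$ of the appendix. I show that, along a flow with finite action, these two totals nearly coincide on average over dates. I then blur each mediator by a further coupling with the same marginals, whose intensity at each level is a small multiple of $K^0+K^1$. The blur makes the model's estimates smooth exactly where leakage could occur, at a cost that is an arbitrarily small fraction of the action.

\section{Benchmarks}\label{sec:bench}

Proposition~\ref{prop:main} allows a comparison between any data set and the Gaussian benchmark \eqref{eq:esw}. A larger action means that more variables are needed to report a given correlation close to one.

\begin{proposition}\label{prop:bench}
Let $f\in\G$ have correlation $\cos\theta$, with $\theta\in(0,\pi]$.
\begin{enumerate}[(i)]
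\item $\A(f)\geq\theta^2$. Equality holds if and only if there are random variables $x,z$ such that $x\cos t+z\sin t$ has law $\mu$ for all $t\in[0,\theta]$ and $(x,x\cos\theta+z\sin\theta)$ has law $f$.
\item If cause and outcome are independent, then $\A(f)=\pi^2/4$ if $\mu$ is Gaussian and $\A(f)>\pi^2/4$ otherwise.
\item If $\mu$ is the image of the standard normal distribution under an $L$-Lipschitz map, then $\A(f)\leq\pi^2L^2$. If $\mu$ is singular with respect to Lebesgue measure, then $\A(f)=\infty$.
\item Let $\mu$ be uniform on an interval, divide the interval into $m$ equal cells, and let the outcome be the reflection of the cause about the center of its cell. Then $\A(f)=\pi^2/m^2$.
\end{enumerate}
\end{proposition}

Part (i) recovers the constant in \eqref{eq:esw}. It also applies to rank correlation. If $\xi$ is uniform on the unit sphere of $\R^3$, its projection on every direction is uniform on $[-1,1]$, so $(x,z)=\sqrt3(\xi_1,\xi_2)$ satisfies the condition for every $\theta$. The worst case for uniform marginals therefore has the Gaussian constant.

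Other truths with those marginals are harder to misrepresent. Part (ii) shows this for independent ranks. In part (iv) the correlation is $1-2/m^2$, so $\theta=2\arcsin(1/m)$, and $\A(f)/\theta^2$ tends to $\pi^2/4$ as $m$ grows. Part (iii) shows that the order $1/n$ holds for every $f$ under many continuous marginals, and that it fails for all discrete ones.

\section{Implementation}\label{sec:impl}

Belief design takes all of $\G$ as feasible. The designer may want some element other than perfect correlation, and one may ask whether it can arise from fitting a model to accurate data. Let $W_2$ denote the quadratic Wasserstein distance on $\R^2$.

\begin{proposition}\label{prop:impl}
Suppose that $\mu$ is the image of the standard normal distribution under an $L$-Lipschitz map. For every truth $f\in\G$ and every target $g\in\G$, there are $n$-variable chains whose beliefs $g_n$ about $(x_1,x_n)$ satisfy
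\[
\limsup_{n\to\infty}n\,W_2(g_n,g)^2\leq\pi^2L^2.
\]
\end{proposition}

The first link leads from the cause to a fictitious outcome that bears the desired relation to it. The remaining links persuade the audience that the fictitious outcome is almost identical to the real one. Thus, for these marginals, long causal accounts restrict beliefs in the limit only through the marginals themselves.

\section{Conclusions}

Checking marginals offers little protection against a large model. How little depends on the data through a single number, the least action needed to carry the cause to the outcome while the cross section stays fixed. The Gaussian formula is the case in which this can be done by a rotation. With binary variables, graphs that pass the test only at the given distribution can drive the gap down exponentially fast.

The results have limits. They are asymptotic in $n$, and the binary bounds differ by a factor $e^{O(\sqrt n)}$. Cause and outcome share a marginal. The action has a closed form only in special cases, and when it is infinite Proposition~\ref{prop:main} says only that convergence is slower than $1/n$. Finally, the analyst has an unlimited pool of mediators. It would be useful to know how much of the worst case survives when she must choose them from a finite data set.

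\appendix
\section{Proofs}\label{sec:proofs}
\renewcommand{\thelemma}{A.\arabic{lemma}}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

\begin{proof}[Proof of Proposition~\ref{prop:binary}]
Let $s:=\min\{\delta,\delta^*\}$, so that $\Lambda:=\Lambda(\delta)=-\log s-1+s/\delta$. Let $B:=\{x_1\neq x_n\}$. The reported correlation is $1-2p_G(B)$.

\medskip\noindent\textbf{Step 1 (lower bound).}
Put $\lambda:=-1-\log s$. For $q\in(0,1)$, I claim that
\[
q(-\log q-\lambda)_++(1-q)(-\log(1-q)-\lambda)_+\leq s.
\]
Each term is at most $e^{-1-\lambda}=s$, which suffices if at most one is positive. If both are positive, their sum is at most $\log2-\lambda=\log2+1+\log s$, and this is at most $s$ because $s\leq\delta^*$.

Let $w_i:=-\log p(x_i\mid x_{R(i)})$. Applying the claim conditionally on the parents gives $\E_p[(w_i-\lambda)_+]\leq s$. Hence $\E_p[w_i1_B]\leq\lambda\delta+s$, that is, $\E_p[w_i\mid B]\leq\Lambda$. Some $x\in B$ therefore has $\sum_iw_i\leq n\Lambda$, and $p_G(B)\geq p_G(x)\geq e^{-n\Lambda}$.

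\medskip\noindent\textbf{Step 2 (auxiliary variables).}
For the upper bound it suffices to consider large $n$. Define $\beta:=(\delta-s)/(\delta(1-s))\in[0,1)$. Then
\begin{equation}\label{eq:beta}
\frac{\delta-\delta\beta}{1-\delta\beta}=s,\qquad\beta\log2+(1-\beta)\log(1/s)=\Lambda.
\end{equation}
Both identities are immediate if $s=\delta$. Otherwise the first follows by substitution, and the second from $\log2=s-1-\log s$.

Let $M:=\lfloor\sqrt n\rfloor$ and $m:=\lfloor(n-2-M)/M\rfloor$. Take three independent variables: $\epsilon\in\{0,1\}$, equal to one with probability $\delta$; a fair bit $\chi$; and $\ell$, uniform on the circle $\R/\mathbb Z$. Define bits $z_2,\ldots,z_n$ and a graph $G'$ on them as follows.
\begin{itemize}
\item The first $M$ bits are \textit{flags}, with no parents. Flag $j$ equals one if $\epsilon=1$ and $\ell\in[j/M,j/M+\beta)$, and zero otherwise.
\item Each flag is the only parent of $m$ further bits. They equal $\chi$ if the flag is one, and $\epsilon$ if it is zero.
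\item Any remaining bits before $z_n$ equal zero and have no parents.
\item The last bit is $z_n=\epsilon$, and all other bits are its parents.
\end{itemize}
Call this distribution $q^0$. Let $Z$ be the set of values of $\zeta:=(z_2,\ldots,z_{n-1})$ that have positive probability given $\epsilon=1$. The arcs have at most $2M$ endpoints, so $|Z|\leq4M$. When $\epsilon=0$ we have $\zeta=0$, and $0\notin Z$.

Given that a flag is one, each of its children is a fair bit. Given that it is zero, each child equals one with probability $s$, by \eqref{eq:beta}. Every point of the circle lies in $N$ arcs, for some $N$ with $|N-\beta M|\leq1$. Thus, for $\zeta\in Z$, the product of the conditional probabilities of the children is
\begin{equation}\label{eq:children}
\bigl(2^{-N}s^{M-N}\bigr)^m\leq\exp\bigl(-mM\Lambda+m|\log2s|\bigr)=e^{-n\Lambda+O(\sqrt n)}.
\end{equation}

\medskip\noindent\textbf{Step 3 (full support and marginals).}
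Under $q^1$, with probability $\delta$ draw from $q^0(\cdot\mid z_n=1)$, and otherwise set $z_n=0$ and draw $\zeta$ uniformly. Under $q^2$, draw $\zeta$ uniformly and, independently, set $z_n=1$ with probability $\delta$. For small $\eta>0$, the distribution
\[
q:=(1-\eta-\eta^2)q^0+\eta q^1+\eta^2q^2
\]
has full support and $q(z_n=1)=\delta$. As $\eta\to0$, we have $q(z_n=1\mid\zeta)=O(\eta)$ for $\zeta\notin Z$. For $\zeta\in Z$, the conditional probabilities of the children converge to those under $q^0$, and all other factors are at most one. By \eqref{eq:children}, small enough $\eta$ gives $q_{G'}(z_n=1)\leq e^{-n\Lambda+O(\sqrt n)}$.

Finally, let $x_1$ be uniform on $\{-1,1\}$ and independent of $z\sim q$, and set $x_i:=(-1)^{z_i}x_1$ for $i\geq2$. Obtain $G$ from $G'$ by making node $1$ a parent of every other node. Under $p_G$, the variable $x_1$ is uniform and independent of $z\sim q_{G'}$. All marginals of $p$ and $p_G$ are therefore uniform, and $p$ has full support. Since $B=\{z_n=1\}$, we have $p(B)=\delta$ and $p_G(B)=q_{G'}(z_n=1)$.
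\end{proof}

The proof of Proposition~\ref{prop:main} uses four lemmas. The first gives the lower bound, and the others give the construction.

\begin{lemma}\label{lem:chain}
Let $G$ be perfect. Then $(x_i,x_{R(i)})$ has the same law under $p$ and $p_G$ for every $i$. Moreover, there are possibly empty subvectors $S_0=x_1,S_1,\ldots,S_n=x_n$ of $x$ that form a Markov chain under $p_G$ and such that each pair $(S_{i-1},S_i)$ has the same law under $p$ and $p_G$.
\end{lemma}

\begin{proof}
If $R(i)\neq\emptyset$, let $i^-:=\max R(i)$. Perfection gives $R(i)\subseteq R(i^-)\cup\{i^-\}$. The first claim follows by induction on $i$. In particular, $p_G$ only conditions on parent values that are distributed as under $p$, so null sets are irrelevant.

Starting from $n$ and repeatedly passing from $i$ to $i^-$ yields nodes $i_0<\cdots<i_k=n$ with $R(i_0)=\emptyset$. By the inclusion above, these are $n$ and all its ancestors. If $i_0\neq1$, then $x_1$ and $x_n$ are independent under $p_G$, and the sequence $x_1,\emptyset,x_n$ has the required properties.

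If $i_0=1$, put $S_j:=x_{R(i_{j+1})}$ for $j<k$ and $S_k:=x_n$. Then $S_0=x_1$, and $S_j$ is a subvector of $(S_{j-1},x_{i_j})$. Under $p_G$, the variable $x_{i_j}$ depends on earlier nodes only through $S_{j-1}$. This gives the Markov property, and the first claim gives the equality of the pair laws. In either case, repeat the last term until the sequence has $n$ links.
\end{proof}

Let $X$ and $Y$ both have law $\mu$. Write $\Delta:=Y-X$, and let $I(s)$ indicate that $s$ lies between $X$ and $Y$. Define
\[
K^0(s):=\E[|X-s|I(s)],\qquad K^1(s):=\E[|Y-s|I(s)],\qquad K:=K^0+K^1.
\]
Thus $K(s)=\E[|\Delta|I(s)]$ and $\int K=\E[\Delta^2]$. The \textit{leakage} of the pair is
\[
e(X,Y):=\int|K^0-K^1|\,ds+\E\bigl[\E[\Delta\mid Y]^2\bigr].
\]

\begin{lemma}\label{lem:leak}
Let $\omega$ be a flow with finite action, extended to be constant on $(-\infty,0]$ and on $[1,\infty)$. Then
\[
\lim_{h\downarrow0}h^{-2}\int_\R e(\omega_{t-h},\omega_t)\,dt=0.
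\]
\end{lemma}

\begin{proof}
Write $v_t:=\dot\omega_t$ and $\Delta_t:=\omega_t-\omega_{t-h}$. Since $\Delta_t/h$ is a moving average of $v\in L^2(dt\otimes\Pr)$,
\begin{equation}\label{eq:average}
\int\E\bigl[(\Delta_t/h-v_t)^2\bigr]dt\to0.
\end{equation}

\noindent\textbf{Step 1 (conditional mean).}
Let $\phi$ be continuous with compact support, and let $\Phi$ be a primitive. Because the law of $\omega_t$ is constant,
\[
0=\E[\Phi(\omega_t)-\Phi(\omega_0)]=\int_0^t\E[\phi(\omega_\tau)v_\tau]\,d\tau\quad\text{for all }t.
\]
Using a countable dense family of such $\phi$ gives $\E[v_t\mid\omega_t]=0$ for almost every $t$. For these $t$ we have $\E[\E[\Delta_t\mid\omega_t]^2]\leq\E[(\Delta_t-hv_t)^2]$. By \eqref{eq:average}, the second part of the leakage integrates to $o(h^2)$.

\medskip\noindent\textbf{Step 2 (moving units have a density).}
Let $N$ be a Lebesgue-null Borel set that carries the singular part of $\mu$. An absolutely continuous function has derivative zero almost everywhere on the preimage of a null set. By Fubini's theorem,
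\begin{equation}\label{eq:null}
\Pr[\omega_t\in N,\ v_t\neq0]=0\quad\text{for almost every }t.
\end{equation}
For these $t$, the law of $\omega_t$ restricted to any event contained in $\{v_t\neq0\}$ is bounded by $\mu$ and gives no mass to $N$. It therefore has a density.

\medskip\noindent\textbf{Step 3 (the two totals).}
For $d\in\R$, let $j_d(z):=|d-z|-|z|$ if $z$ lies between $0$ and $d$, and $j_d(z):=0$ otherwise. For the pair $(\omega_{t-h},\omega_t)$ we have $K^0(s)-K^1(s)=\E[j_{\Delta_t}(\omega_t-s)]$. Direct integration gives
\begin{equation}\label{eq:j}
\int j_d=0,\qquad\int|j_d|=\frac{d^2}2,\qquad\int|j_d-j_{d'}|\leq|d-d'|(|d|+|d'|).
\end{equation}
By \eqref{eq:average}, \eqref{eq:j}, and the Cauchy--Schwarz inequality, replacing $\Delta_t$ with $hv_t$ changes $\iint|K^0-K^1|\,ds\,dt$ by $o(h^2)$. It remains to show that $\int J_h(t)\,dt\to0$, where
\[
J_h(t):=h^{-2}\int\bigl|\E[j_{hv_t}(\omega_t-s)]\bigr|\,ds.
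\]
Since $J_h(t)\leq\E[v_t^2]/2$, it is enough to prove $J_h(t)\to0$ for almost every $t$.

Fix $t$ satisfying \eqref{eq:null} and $\E[v_t^2]<\infty$. Approximate $v_t$ in $L^2$ by a variable with finitely many values that vanishes on $\{v_t=0\}$. By \eqref{eq:j}, this changes $J_h(t)$ by an arbitrarily small amount, uniformly in $h$. Consider an event on which the approximation equals $d\neq0$, and let $q$ be the density of $\omega_t$ on it. As $j_{hd}(hz)=hj_d(z)$ and $\int j_d=0$, its contribution is at most
\[
\int\Bigl|\int j_d(z)\bigl(q(s+hz)-q(s)\bigr)dz\Bigr|\,ds.
\]
This tends to zero by continuity of translation in $L^1$.
\end{proof}

\begin{lemma}\label{lem:link}
Let $X,Y$ have law $\mu$. Let $V\in L^2(\mu)$ be locally absolutely continuous on $\R$, with $Q:=\int(V')^2K<\infty$. Define $U$ by $U(Y)=\E[V(X)\mid Y]$, and put $c:=\|V\|^2-\|U\|^2$. Then
\[
\langle V-U,\iota\rangle\leq\tfrac12\sqrt{c\,\E[\Delta^2]}+\sqrt{Q\,e(X,Y)}.
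\]
\end{lemma}

\begin{proof}
Write $e:=e(X,Y)$. We have $\langle V-U,\iota\rangle=-\E[V(X)\Delta]$. If $\bar V$ is a primitive of $V$, Taylor's formula gives
\[
\bar V(Y)-\bar V(X)-V(X)\Delta=\int V'(s)|Y-s|I(s)\,ds.
\]
The right side is integrable because $\int|V'|K<\infty$, and so is $V(X)\Delta$. Hence $\bar V(Y)-\bar V(X)$ is integrable. Its mean is zero: this is true after truncating $\bar V$ to a bounded interval, since $X$ and $Y$ have the same law, and dominated convergence removes the truncation. Consequently,
\begin{equation}\label{eq:split}
\langle V-U,\iota\rangle=\int V'K^1=\frac12\int V'K+\frac12\int V'(K^1-K^0).
\end{equation}
Since $|K^1-K^0|\leq K$, the Cauchy--Schwarz inequality bounds the last integral by $\sqrt{Qe}$.

For the other integral, $\int V'K=\E[(V(Y)-V(X))\Delta]$. Decompose
\[
V(Y)-V(X)=\bigl(V(Y)-U(Y)\bigr)+\bigl(U(Y)-V(X)\bigr).
\]
The second summand has second moment $c$ and is orthogonal to every function of $Y$. Therefore
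\[
\|V-U\|^2\leq\E\bigl[(V(Y)-V(X))^2\bigr]\leq\E\Bigl[|\Delta|\int(V')^2I\Bigr]=Q.
\]
It follows that
\[
\int V'K=\E\bigl[(V-U)(Y)\,\E[\Delta\mid Y]\bigr]+\E\bigl[(U(Y)-V(X))\Delta\bigr]\leq\sqrt{Qe}+\sqrt{c\,\E[\Delta^2]}.
\]
Substitution in \eqref{eq:split} completes the proof.
\end{proof}

\begin{lemma}\label{lem:blur}
Let $\eta>0$, and let $k$ be an integrable function on $\R$ that is bounded below by a positive continuous function. There is a symmetric coupling in $\G$ whose conditional expectation operator $H$ has the following property. For every $U\in L^2(\mu)$, the function $V:=H^2U$ has a locally absolutely continuous version, and with $b:=\|U\|^2-\|V\|^2$,
\[
\int(V')^2k\leq\frac b{2\eta},\qquad\langle U-V,\iota\rangle\leq\Bigl(\eta\,b\int k\Bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
Write $\mathcal E(V,\phi):=\int V'\phi'k$ and $\mathcal E(V):=\mathcal E(V,V)$. Let $\mathcal H$ consist of the locally absolutely continuous functions $V$ on $\R$ with $\|V\|^2+\eta\mathcal E(V)<\infty$. This is a Hilbert space. Indeed, along a Cauchy sequence the derivatives converge in $L^2_{\mathrm{loc}}$, by the lower bound on $k$, and convergence in $L^2(\mu)$ then determines the additive constant. The space contains $1$ and $\iota$.

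By the Riesz representation theorem, each $U\in L^2(\mu)$ determines a unique $HU\in\mathcal H$ with
\begin{equation}\label{eq:resolvent}
\langle U-HU,\phi\rangle=\eta\,\mathcal E(HU,\phi)\quad\text{for all }\phi\in\mathcal H.
\end{equation}
Thus $\langle U,H\tilde U\rangle$ is the inner product of $HU$ and $H\tilde U$ in $\mathcal H$, so $H$ is self-adjoint on $L^2(\mu)$. Also $H1=1$. If $U\geq0$, taking $\phi=\min\{HU,0\}$ gives $\|\phi\|^2+\eta\mathcal E(\phi)=\langle U,\phi\rangle\leq0$, so $HU\geq0$. By the standard correspondence between Markov operators and couplings, $H$ is the conditional expectation operator of a symmetric element of $\G$.

Taking $\phi=HU$ and $\phi=\iota$ in \eqref{eq:resolvent} gives
\[
\|U\|^2-\|HU\|^2\geq2\eta\,\mathcal E(HU),\qquad\langle U-HU,\iota\rangle\leq\eta\Bigl(\mathcal E(HU)\int k\Bigr)^{1/2}.
\]
Apply these inequalities to $U$ and to $HU$, and add. The first yields $2\eta(\mathcal E(HU)+\mathcal E(V))\leq b$. The second, together with $\sqrt y+\sqrt{y'}\leq\sqrt{2(y+y')}$, yields the remaining claim.
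\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
\textbf{Step 1 (compactness).}
The sets $\{w:|w_0|\leq C,\ \int\dot w^2\leq C\}$ are compact in $C[0,1]$, and $w\mapsto\int\dot w^2$ is lower semicontinuous there. Hence any sequence of random paths with initial law $\mu$ and bounded action has a weakly convergent subsequence. The action of its limit is at most the lower limit of the actions along that subsequence. As $\F$ is closed, it follows that $\inf_{f\in\F}\A(f)$, when finite, is attained by a flow.

\medskip\noindent\textbf{Step 2 (lower bound).}
Take a perfect model with truth in $\F$, and let $D:=1-\E_{p_G}[x_1x_n]$. With $S_i$ from Lemma~\ref{lem:chain}, let $u_i:=\E_{p_G}[x_1\mid S_i]$, regarded as a function of $S_i$. The Markov property gives $\E_{p_G}[u_{i-1}\mid S_i]=u_i$. Consecutive pairs have the same law under $p$, so
\[
\E_p[(u_i-u_{i-1})^2]=\E_p[u_{i-1}^2]-\E_p[u_i^2],\qquad\E_p[(x_n-u_n)^2]=1-2(1-D)+\E_p[u_n^2].
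\]
Summing proves \eqref{eq:decomp}.

Under $p$, interpolate $u_0=x_1,u_1,\ldots,u_n,x_n$ linearly at equally spaced dates in $[0,1]$. The resulting path has its endpoint law in $\F$ and has action $2(n+1)D$. Each $u_i$ has the same law under $p$ and $p_G$, and $\E_{p_G}[(u_i-x_1)^2]=1-\E_p[u_i^2]\leq2D$. Each increment also has second moment at most $2D$. At every date, the law of the path is thus within quadratic Wasserstein distance $2\sqrt{2D}$ of $\mu$.

If $nD$ stays bounded along a sequence of models with $n\to\infty$, then $D\to0$. Every subsequential limit from Step~1 is therefore a flow for some $f\in\F$. This proves
\[
\liminf_n n(1-\rho_n(\F))\geq\tfrac12\min_{f\in\F}\A(f),
\]
including when the right side is infinite.

\medskip\noindent\textbf{Step 3 (choosing the dates).}
Let $\omega$ be a flow for $f\in\F$ with finite action $a$, extended as in Lemma~\ref{lem:leak}. Put $h:=1/(n-2)$. For $\sigma\in[0,h]$, define $t_i:=\sigma+(i-2)h$ for $i=1,\ldots,n$. Then $t_1\leq0$ and $t_n\geq1$, so $(\omega_{t_1},\omega_{t_n})$ has law $f$.

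Let $\Delta_i$, $K_i$, and $e_i$ refer to the pair $(\omega_{t_i},\omega_{t_{i+1}})$. The average of $\sum_{i<n}e_i$ over $\sigma$ is at most $h^{-1}\int e(\omega_{t-h},\omega_t)\,dt$. By Lemma~\ref{lem:leak} and the Cauchy--Schwarz inequality, we can choose $\sigma$ so that
\begin{equation}\label{eq:budget}
\sum_{i<n}e_i=o(h),\qquad\sum_{i<n}\int K_i=\sum_{i<n}\E[\Delta_i^2]\leq ha.
\end{equation}

\medskip\noindent\textbf{Step 4 (choosing the mediators).}
Fix $\eta>0$. For $1<i<n$, let $k_i$ be $K_i$ plus $h^3$ times the standard normal density. Then $\sum_i\int k_i\leq ha+o(h)$. Let $H_i$ be the operator that Lemma~\ref{lem:blur} associates with $k_i$, and let $H_1$ and $H_n$ be the identity.

Conditionally on $\omega$, draw the variables $x_i$ independently, with $(\omega_{t_i},x_i)$ coupled according to $H_i$. Every $x_i$ has law $\mu$, and $(x_1,x_n)$ has law $f$. Let $G$ be the chain.

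Define $T_i$ by $(T_i\phi)(\omega_{t_{i+1}})=\E[\phi(\omega_{t_i})\mid\omega_{t_{i+1}}]$. The four variables $x_i,\omega_{t_i},\omega_{t_{i+1}},x_{i+1}$ form a Markov chain, so
\[
\E_p[\phi(x_i)\mid x_{i+1}]=(H_{i+1}T_iH_i\phi)(x_{i+1}).
\]
The model composes these operators. Thus, if
\[
U_1:=\iota,\qquad V_i:=H_i^2U_i,\qquad U_{i+1}:=T_iV_i\qquad(i<n),
\]
then $\E_{p_G}[x_1\mid x_n]=U_n(x_n)$, and the shortfall is $D=1-\langle U_n,\iota\rangle$.

\medskip\noindent\textbf{Step 5 (verification).}
Let $b_i:=\|U_i\|^2-\|V_i\|^2$ and $c_i:=\|V_i\|^2-\|U_{i+1}\|^2$. These numbers are nonnegative, and $\|U_n-\iota\|^2\geq0$ implies
\[
\sum_{i<n}(b_i+c_i)=1-\|U_n\|^2\leq2D.
\]
Let $Q_i:=\int(V_i')^2K_i$. Since $V_1=\iota$, we have $Q_1\leq ha$. Lemma~\ref{lem:blur} gives $Q_i\leq b_i/(2\eta)$ for $i>1$. Hence $\sum_iQ_i\leq ha+D/\eta$.

Now telescope the shortfall:
\[
D=\sum_{i<n}\langle V_i-U_{i+1},\iota\rangle+\sum_{1<i<n}\langle U_i-V_i,\iota\rangle.
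\]
Apply Lemma~\ref{lem:link} to the first sum and Lemma~\ref{lem:blur} to the second. The Cauchy--Schwarz inequality and \eqref{eq:budget} give
\[
D\leq\tfrac12\sqrt{2D\cdot ha}+\sqrt{(ha+D/\eta)\cdot o(h)}+\sqrt{2\eta D\,(ha+o(h))}.
\]
For fixed $\eta$, dividing by $h$ yields
\[
\frac Dh\leq\sqrt{\frac Dh}\Bigl(\sqrt{a/2}+\sqrt{2\eta a}+o(1)\Bigr)+o(1).
\]
Therefore $\limsup_n nD\leq\frac a2(1+2\sqrt\eta)^2$. Take $\omega$ to be a minimizer from Step~1, and let $\eta$ tend to zero sufficiently slowly with $n$. The resulting chains match the lower bound of Step~2.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bench}]
(i) A flow with finite action defines an absolutely continuous curve $t\mapsto\omega_t$ on the unit sphere of $L^2(\Pr)$. Its endpoints are at angle $\theta$, so its length is at least $\theta$. Its action is at least its squared length, which proves the inequality.

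If $\A(f)=\theta^2$, a minimizer exists by Step~1 above. It has constant speed and length $\theta$, so it is an arc of a great circle: $\omega_t=x\cos\theta t+z\sin\theta t$. Conversely, given $x,z$ as in the statement, constancy of the variance forces $\E[z^2]=1$ and $\E[xz]=0$. The same formula then defines a flow with action $\theta^2$.

(ii) Here $\theta=\pi/2$, so the pair $(x,z)$ in (i) must have law $f$. A Gaussian pair satisfies the condition. Conversely, the condition implies that $(x+z)/\sqrt2$ has law $\mu$ when $x,z$ are independent with law $\mu$. Iterating and applying the central limit theorem shows that $\mu$ is Gaussian.

(iii) Let $\psi$ be the Lipschitz map. Choose $X,Y$, each standard normal, such that $(\psi(X),\psi(Y))$ has law $f$; this can be done by drawing each from its conditional law given its image. Let $Z$ be standard normal and independent of $(X,Y)$. Define
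\[
\omega_t:=\begin{cases}\psi(X\cos\pi t+Z\sin\pi t)&\text{if }t\leq1/2,\\ \psi(-Y\cos\pi t+Z\sin\pi t)&\text{if }t\geq1/2.\end{cases}
\]
The argument of $\psi$ is standard normal at every date and has mean squared speed $\pi^2$. Hence $\omega$ is a flow with action at most $\pi^2L^2$.

If $\mu$ is singular, \eqref{eq:null} shows that every flow has zero velocity almost everywhere. Then $\omega_0=\omega_1$, which contradicts $\theta>0$.

(iv) The interval is $[-\sqrt3,\sqrt3]$. Let $c(s)$ be the cell center nearest to $s$, so that $\int(s-c(s))^2\mu(ds)=1/m^2$. For any flow, $w_t:=\omega_t-c(\omega_0)$ satisfies $w_1=-w_0$. Wirtinger's inequality for antiperiodic functions gives $\int_0^1\dot w^2\geq\pi^2\int_0^1w^2$. Since $w_t^2\geq(\omega_t-c(\omega_t))^2$ and $\omega_t$ has law $\mu$, the action is at least $\pi^2/m^2$.

To attain this value, choose a center $c$ uniformly and, independently, $\xi$ uniformly on the unit sphere of $\R^3$. Then $\omega_t:=c+\frac{\sqrt3}m(\xi_1\cos\pi t+\xi_2\sin\pi t)$ is a flow for $f$ with action $\pi^2/m^2$.
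\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:impl}]
Draw $(x_1,x_n)$ from $f$. Given these variables, draw $x_2$ from $g(\cdot\mid x_1)$. The law $f'$ of $(x_2,x_n)$ belongs to $\G$, and $\A(f')\leq\pi^2L^2$ by Proposition~\ref{prop:bench}(iii), or trivially if $x_2=x_n$ almost surely. Conditionally on $(x_2,x_n)$, draw $x_3,\ldots,x_{n-1}$ as in the $(n-1)$-variable chain that Proposition~\ref{prop:main} provides for $f'$.

Under the full chain, $(x_1,x_2)$ has law $g$ and $(x_1,x_n)$ has law $g_n$. Hence
\[
W_2(g_n,g)^2\leq\E_{p_G}[(x_2-x_n)^2]=2\bigl(1-\E_{p_G}[x_2x_n]\bigr)=\frac{\A(f')+o(1)}n.\qedhere
\]
\end{proof}

\end{document}
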